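\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\hyp}[2]{{}_{#1}F_{#2}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Charged Schr\"odinger blocks in any dimension,\\ with and without endpoint equations}
\author{Claude}
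\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the charged Schr\"odinger blocks of ordered four-point functions in every spatial dimension, for external primaries of arbitrary dimension, mass and spin, and for every exchanged dimension. The quartic Casimir is conjugate to a Gauss hypergeometric operator whose upper parameters are two commuting Ornstein--Uhlenbeck operators. The block is the corresponding operator-valued ${}_2F_1$, applied to the two three-point functions, and no endpoint equation is needed. A reflection-symmetric block converges on the whole ordered shape space if and only if its three-point function is entire and obeys an explicit exponential bound. In a unitary theory with a convergent OPE, this constrains the function that symmetry leaves arbitrary. When the endpoint equations do hold, we prove that two temporal seeds suffice in every dimension and for every spin, which answers a question of Shimada. The seeds obey a closed system with exactly four independent solutions. The blocks are then sums of Kummer products, and their collinear values are Appell $F_4$ functions. As an application we obtain the unlike-spin four-point function of fermions at unitarity at arbitrary ordered times.
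\end{abstract}

\section{Introduction}\label{sec:intro}
Schr\"odinger symmetry governs fermions at unitarity, particles with inverse-square interactions, and a number of diffusive systems far from equilibrium \cite{Henkel,NishidaSon}. In relativistic theories, conformal symmetry becomes a tool for computation once four-point functions are expanded in conformal blocks \cite{DolanOsborn}. A nonrelativistic version of this bootstrap has been proposed \cite{GKP,Pal,Boisvert}, and it needs the corresponding Schr\"odinger blocks.

The difficulty is that a Schr\"odinger three-point function contains an undetermined function of one invariant \cite{Henkel}. A block is therefore bilinear in two functions, where a relativistic block multiplies two constants. Golkar and Son \cite{GolkarSon} and Goldberger, Khandker and Prabhu \cite{GKP} showed that this function fixes the coefficients of all descendants of a charged primary in the operator product expansion (OPE). The second paper gives recursion relations for these coefficients and argues that the OPE converges in certain kinematic limits. An explicit block at general positions and times was extracted from the Calogero model in \cite{ShimadaShimada}.

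The closest earlier work is that of Shimada \cite{Shimada}. It treats one spatial dimension and four fields of dimension $1/2$ and equal mass. It assumes the free Schr\"odinger equation at the first and last insertions; these are the \emph{endpoint equations}. The quartic Casimir equation is then shown to be equivalent to a system for two functions of the time cross-ratio $\tau$, the \emph{temporal seeds}, and a unique block of each parity follows at generic exchanged dimension. Whether finitely many seeds suffice in higher dimensions, and how many, is left open \cite[Sec.~8.3]{Shimada}.

Here we remove the restrictions on the spatial dimension, the external operators and the exchanged dimension, and we drop the endpoint equations. Let $\xi,\eta\in\mathbb R^d$ be the vector versions of the normal coordinates of \cite{Shimada}, and let $f(\xi)$ and $g(\eta)$ be the reduced three-point functions of a primary of dimension $2h$ and unit mass. We show that its reduced block is
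\begin{equation}\label{eq:intro}
 U=\tau^h\,e^{\frac12\sqrt\tau\,\nabla_\xi\cdot\nabla_\eta}\,
 \hyp21\bigl(h+h_{12}+N_\xi,\;h+h_{43}+N_\eta;\;2h-\tfrac d2;\;\tau\bigr)\,f(\xi)g(\eta),
\end{equation}
summed over spin components (Theorem~\ref{thm:block}). Here $N_\xi=\frac12\xi\cdot\nabla_\xi-\frac14\nabla_\xi^2$, and $h_{12},h_{43}$ are differences of external half-dimensions. We then give a growth condition on $f$ and $g$ that ensures convergence, and prove that it is also necessary for reflection-symmetric blocks (Theorem~\ref{thm:conv}).

The same calculation answers the question about seeds. With the endpoint equations, two seeds suffice for every $d$ and every spin $\ell$. The Casimir equations are equivalent to a closed system for them, whose solution space has dimension four (Theorem~\ref{thm:seeds}). We also find exactly when the collinear value alone determines a solution. As in \cite{Shimada}, the exchanged mass must be nonzero. We obtain no result on neutral channels.

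Section~\ref{sec:setting} fixes the assumptions, and Section~\ref{sec:geometry} introduces the frame used in the calculations. Section~\ref{sec:casimir} reduces the Casimir, and Section~\ref{sec:blocks} constructs the blocks and studies their convergence. Section~\ref{sec:seeds} adds the endpoint equations. Section~\ref{sec:physical} contains the applications and Section~\ref{sec:discussion} the outlook. Two estimates are proved in the appendices.

\section{Setting and assumptions}\label{sec:setting}
\subsection{The ordered charged channel}
Let $d\ge1$, $x_i\in\mathbb R^d$, and
\[
 W=\langle\cO_4(t_4,x_4)\,\cO_3(t_3,x_3)\,\cO_2(t_2,x_2)\,\cO_1(t_1,x_1)\rangle,
 \qquad t_1<t_2<t_3<t_4,
\]
in Euclidean time. We assume the following.
\begin{enumerate}
\item[(A1)] The $\cO_i$ are Schr\"odinger primaries with dimensions $\delta_i=2h_i$, real masses and finite-dimensional spins. Correlators are smooth at distinct ordered times and obey the Ward identities.
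\item[(A2)] The mass that propagates during $t_2<t<t_3$ is positive. We rescale $x$ so that it equals one. The masses that propagate during $t_1<t<t_2$ and $t_3<t<t_4$ are denoted by $\mu$ and $\mu'$.
\item[(A3)] A block is the contribution to $W$ of one primary $\cO$ of dimension $\Delta=2h$ and of its descendants, with null descendants set to zero.
\end{enumerate}
Write $t_{ij}=t_i-t_j$, and similarly $x_{ij}$ and $h_{ij}$. Following \cite{Shimada} in each spatial component, put
\begin{equation}\label{eq:coords}
 \tau=\frac{t_{21}t_{43}}{t_{31}t_{42}},\qquad
 \xi=\frac{t_{21}x_{32}-t_{32}x_{21}}{\sqrt{2t_{21}t_{32}t_{31}}},\qquad
 \eta=\frac{t_{32}x_{43}-t_{43}x_{32}}{\sqrt{2t_{32}t_{43}t_{42}}}.
\end{equation}
These are invariant under translations, boosts and infinitesimal projective transformations. They range over the \emph{shape space} $(0,1)\times\mathbb R^{2d}$. The \emph{collinear locus} is $\xi=\eta=0$, and $|_0$ denotes restriction to it. We write $W=\cP U$, with the covariant prefactor
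\begin{equation}\label{eq:prefactor}
\begin{gathered}
 \cP=\cP_{\rm in}\,e^{-x_{32}^2/2t_{32}}\,\cP_{\rm out},\\
 \cP_{\rm in}=\frac{e^{-\mu x_{21}^2/2t_{21}}}{t_{21}^{h_1+h_2}}\Bigl(\frac{t_{32}}{t_{31}}\Bigr)^{h_{12}},\qquad
 \cP_{\rm out}=\frac{e^{-\mu' x_{43}^2/2t_{43}}}{t_{43}^{h_3+h_4}}\Bigl(\frac{t_{32}}{t_{42}}\Bigr)^{h_{43}}.
\end{gathered}
\end{equation}
The exchanged primary has spin components $\cO^I$, normalized by $\langle\cO^I(t,x)\overline\cO_{I'}(0,0)\rangle=\delta^I_{I'}t^{-\Delta}e^{-x^2/2t}$. Its three-point functions have the form \cite{Henkel}
\begin{equation}\label{eq:three}
\begin{aligned}
 \langle\cO^I(t_3,x_3)\,\cO_2\cO_1\rangle&=\cP_{\rm in}\,e^{-x_{32}^2/2t_{32}}\Bigl(\frac{t_{21}}{t_{31}t_{32}}\Bigr)^hf^I(\xi),\\
 \langle\cO_4\cO_3\,\overline\cO_I(t_2,x_2)\rangle&=\cP_{\rm out}\,e^{-x_{32}^2/2t_{32}}\Bigl(\frac{t_{43}}{t_{42}t_{32}}\Bigr)^hg_I(\eta).
\end{aligned}
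\end{equation}
Symmetry restricts $f^I$ and $g_I$ only through rotation covariance. External spin indices are suppressed.

The case treated in \cite{Shimada} is $d=1$, $\delta_i=\frac12$, $\mu=\mu'=\frac12$. Because of our unit of mass, our $\xi,\eta$ are $\sqrt2$ times the coordinates used there.

\subsection{Generators and the intrinsic algebra}
On an insertion of dimension $\delta$ and spin matrices $\Sigma$, the generators are
\begin{gather*}
 H=\partial_t,\quad P=\nabla,\quad M=m,\quad G=t\nabla+mx,\quad J=x\wedge\nabla+\Sigma,\\
 D=2t\partial_t+x\cdot\nabla+\delta,\qquad K=t^2\partial_t+t(x\cdot\nabla+\delta)+\tfrac m2x^2 .
\end{gather*}
Here $(m_1,m_2,m_3,m_4)=(-\mu,\mu-1,1-\mu',\mu')$. We write $X_{12}=X_1+X_2$ and $X_{34}=X_3+X_4$, so $M_{12}=-1$ and $M_{34}=1$. For $M\ne0$ the center of mass can be separated \cite{Feinsilver,WernerCastin}:
\[
 H_0=H-\frac{P^2}{2M},\quad D_0=D-\frac{P\cdot G+G\cdot P}{2M},\quad
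 K_0=K-\frac{G^2}{2M},\quad J_0=J-\frac{G\wedge P}M .
\]
These \emph{intrinsic} generators commute with $P$ and $G$, and they obey the same commutation relations as $H,D,K,J$. The quartic Casimir is $4M^2\Omega$, where $\Omega=D_0^2-2\{K_0,H_0\}$. On the family of $\cO$,
\begin{equation}\label{eq:c}
 \Omega=c(c-2),\qquad c=\Delta-\tfrac d2 .
\end{equation}
The shadow dimension $\widetilde\Delta=d+2-\Delta$ gives the same value.

We use the Ward identities in the following form. Split the insertions of a correlator into two groups $\mathrm L$ and $\mathrm R$ of nonzero mass. Acting on the correlator, $X_{\rm L}=-X_{\rm R}$ for every generator. This also holds for the intrinsic generators, because their quadratic numerators acquire two minus signs and $M_{\rm L}=-M_{\rm R}$.

\section{Four-point geometry: a frame that fixes the middle insertions}\label{sec:geometry}
Translations, a boost and a dilatation bring any configuration to the \emph{slice}
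\[
 (t_2,x_2)=(0,0),\qquad (t_3,x_3)=(1,0).
\]
We parametrize the slice by $(u,\xi)$ and $(w,\eta)$, where
\[
 u=\frac{t_{21}}{t_{31}},\quad \xi=\frac{x_1}{\sqrt{2t_{21}t_{31}}},\qquad
 w=\frac{t_{43}}{t_{42}},\quad \eta=\frac{x_4}{\sqrt{2t_{43}t_{42}}},\qquad \tau=uw .
\]
There $\cP=\cP_{\rm in}\cP_{\rm out}$, and the two factors depend only on insertions 1 and 4, respectively.

The generators $G$ and $K$ vanish at the point $(0,0)$. Their counterparts that vanish at $(1,0)$, and the generator that fixes both points, are
\[
 G'=G-P,\qquad K'=K-D+H,\qquad E=K-\tfrac12D .
\]
Define $K_0'$ and $E_0$ by the same combinations of intrinsic generators. With superscripts for vector components, we have $[G^{(j)},G'^{(k)}]=M\delta_{jk}$. The relations $[D,K]=2K$, $[H,D]=2H$ and $[H,K]=D$ give $[K_0,K_0']=2E_0$ and $[E_0,K_0]=-K_0$. Substitution then yields
\begin{equation}\label{eq:ordered}
 \Omega=4E_0(E_0+1)-4K_0K_0',\qquad
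 E_0=E+\frac d4-\frac{G\cdot G'}{2M},\qquad J_0=J+\frac{G\wedge G'}M .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $N_\xi=\frac12\xi\cdot\nabla_\xi-\frac14\nabla_\xi^2$, and define $N_\eta$ likewise. The following operators act within the slice. After conjugation by $\cP$ they become
\begin{align}
 G_{12}&=-\sqrt{u/2}\,\nabla_\xi,& K_{0,12}&=-u(u\partial_u+h_{12}+N_\xi),& E_{12}&=-u\partial_u,\label{eq:left}\\
 G'_{34}&=\sqrt{w/2}\,\nabla_\eta,& K'_{0,34}&=w(w\partial_w+h_{43}+N_\eta),& E_{34}&=w\partial_w.\label{eq:right}
\end{align}
\end{lemma}
\begin{proof}
On the slice $G_2=K_2=0$ and $E_2=-h_2$. Write $(t,x)=(t_1,x_1)$. Then $u=t/(t-1)$, $\xi=x/\sqrt{2t(t-1)}$, and
\[
 \log\cP_{\rm in}=-(h_1+h_2)\log(-t)-h_{12}\log(1-t)-m_1x^2/2t .
\]
Conjugation by the Gaussian cancels the terms $m_1x$ and $m_1x^2/2$ in $G_1$, $K_1$ and $E_1$. Thus $G_1$ becomes $t\nabla_x=-\sqrt{u/2}\,\nabla_\xi$.

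The vector field $t^2\partial_t+tx\cdot\nabla$ sends $u$ to $-u^2$ and $\xi$ to $-u\xi/2$. The remaining multiplication term of $K_1$ is $2h_1t-(h_1+h_2)t-h_{12}t^2/(t-1)=-h_{12}u$. Hence $K_1$ becomes
\begin{equation}\label{eq:K1}
 -u\bigl(u\partial_u+h_{12}+\tfrac12\xi\cdot\nabla_\xi\bigr),
\end{equation}
and $K_{0,12}=K_{12}+\frac12G_{12}^2$ has the stated form.

The vector field $t(t-1)\partial_t+(t-\frac12)x\cdot\nabla$ of $E_1$ sends $u$ to $-u$ and annihilates $\xi$. Its multiplication term is $h_1(2t-1)-(h_1+h_2)(t-1)-h_{12}t=h_2$, which cancels $E_2$. This proves \eqref{eq:left}.

Finally, the substitution $t\mapsto1-t$, $m\mapsto-m$ exchanges the two pairs and sends $(G,K,E)$ to $-(G',K',E)$. This gives \eqref{eq:right}.
\end{proof}
In particular, the Ward identity for $E$ says that $U$ depends on $u$ and $w$ only through $\tau$. So $U=U(\tau,\xi,\eta)$, and both $u\partial_u$ and $w\partial_w$ act on it as $\theta=\tau\partial_\tau$.

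\section{Casimir reduction: the exact operator identity}\label{sec:casimir}
Define
\[
 S=\tfrac12\sqrt\tau\,\nabla_\xi\cdot\nabla_\eta,\qquad p_h(\theta)=(\theta-h)(\theta+h-1-\tfrac d2).
\]
For the differential operators $X$ that occur below, $e^SXe^{-S}$ means the sum $\sum_k(\operatorname{ad}S)^kX/k!$, which is finite.

\begin{theorem}[Hypergeometric normal form]\label{thm:normal}
Under (A1) and (A2), the following identities hold on functions of $(\tau,\xi,\eta)$:
\begin{equation}\label{eq:normal}
 \boxed{\tfrac14\cP^{-1}\bigl[\Omega_{12}-c(c-2)\bigr]\cP
 =e^S\bigl[p_h(\theta)-\tau(\theta+h_{12}+N_\xi)(\theta+h_{43}+N_\eta)\bigr]e^{-S},}
\end{equation}
\begin{equation}\label{eq:spin-normal}
 \cP^{-1}J_{0,12}\cP=e^S\,(\xi\wedge\nabla_\xi+\Sigma_{12})\,e^{-S}.
\end{equation}
\end{theorem}
\begin{proof}
Consider the space of functions annihilated by the total generators $P$ and $G$. It contains $W$, and the intrinsic generators of the pair $12$ preserve it. On this space $G'_{12}=-G'_{34}$. By \eqref{eq:ordered}, $E_{0,12}$ therefore acts on it as $E_{12}+\frac d4-\frac12G_{12}\cdot G'_{34}$. By Lemma~\ref{lem:slice}, this restricts to the slice as $-(u\partial_u-\frac12S-\frac d4)$. Since the space is preserved, we may apply this rule twice.

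For the last term of $\Omega$, the Ward identity gives $-K_{0,12}K'_{0,12}W=K_{0,12}K'_{0,34}W$, and Lemma~\ref{lem:slice} applies to both factors. Altogether,
\[
 \tfrac14\cP^{-1}\Omega_{12}\cP=(\theta-\tfrac12S-\tfrac d4)(\theta-\tfrac12S-\tfrac d4-1)
 -\tau(\theta+h_{12}+N_\xi)(\theta+h_{43}+N_\eta).
\]
Subtracting $c(c-2)/4$ turns the first product into $p_h(\theta-\frac12S)$. Now $[S,\theta]=-\frac12S$ and $[S,N_\xi]=[S,N_\eta]=\frac12S$. Hence $e^S\theta e^{-S}=\theta-\frac12S$, and $S$ commutes with the second product. This proves \eqref{eq:normal}.

In the same way, $J_{0,12}$ acts as $J_{12}+G_{12}\wedge G'_{34}$, which restricts to $\xi\wedge\nabla_\xi+\Sigma_{12}-\frac12\sqrt\tau\,\nabla_\xi\wedge\nabla_\eta$. Since $e^S\xi e^{-S}=\xi+\frac12\sqrt\tau\,\nabla_\eta$, this is \eqref{eq:spin-normal}.
\end{proof}
For the parameters of \cite{Shimada}, expanding \eqref{eq:normal} gives the operator computed in Appendix~A of that paper. The proof is a nonrelativistic analogue of computing the radial part of a Casimir element, as is done for relativistic blocks in \cite{SSI}.

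\section{Explicit blocks for arbitrary three-point functions}\label{sec:blocks}
\subsection{The sum over descendants}
Introduce the commuting operators
\[
 \sA=h+h_{12}+N_\xi,\qquad \sB=h+h_{43}+N_\eta,
\]
and write $(X)_n=X(X+1)\cdots(X+n-1)$. For a smooth function $\phi(\xi,\eta)$, define the series
\begin{equation}\label{eq:block}
 \boxed{\cU_\Delta[\phi]=\tau^h\,e^S\sum_{n\ge0}\frac{(\sA)_n(\sB)_n}{n!\,(c)_n}\,\tau^n\phi .}
\end{equation}
If $c\in-\mathbb N_0$, the sum stops at $n=-c$. Only finitely many terms contribute to each power of $\sqrt\tau$.

Assumption (A3) is implemented in the usual way. Take a basis $\{v\}$ of descendants of $\overline\cO$ at insertion 2 and a basis $\{v'\}$ of descendants of $\cO$ at insertion 3. The block is obtained by contracting $\langle\cO_4\cO_3\,v\rangle$ and $\langle v'\,\cO_2\cO_1\rangle$ with the inverse of the matrix $\langle v'v\rangle$. The contraction is made level by level. Levels are measured by $E$, which is proportional to the dilatation when insertion 3 is sent to infinity.

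\begin{theorem}[General charged block]\label{thm:block}
Under (A1)--(A3), for every $\Delta$, the block of $\cO$ is $\cP\,\cU_\Delta\bigl[\sum_If^I(\xi)g_I(\eta)\bigr]$. If $c\in-\mathbb N_0$, the vanishing of null descendants requires $(\sA)_{1-c}f^I=(\sB)_{1-c}g_I=0$.
\end{theorem}
\begin{proof}
Work on the slice and suppress $I$. For a multi-index $\alpha$ and $n\ge0$, put
\[
 v'_{\alpha n}=(G^\alpha K_0^n\cO)(1,0),\qquad v_{\alpha n}=(G'^\alpha K_0'^n\overline\cO)(0,0).
\]
Up to sign and terms of lower order, these are the derivatives $\nabla^\alpha(\partial_t-\nabla^2/2m)^n$ of the fields. They therefore form bases of descendants.

To compute $\langle v'_{\alpha n}v_{\beta k}\rangle$, move $G'^\beta K_0'^k$ onto $\cO$ by the Ward identity, at the cost of a sign $(-1)^{|\beta|+k}$. Let $\mathrm{ev}$ denote evaluation at $(1,0)$. Then $\mathrm{ev}\,G'=\mathrm{ev}\,K_0'=0$ and $\mathrm{ev}\,E_0=\frac c2\,\mathrm{ev}$. By the commutators of Section~\ref{sec:geometry}, multiplying $\mathrm{ev}\,G^\alpha K_0^n$ on the right by $G'^{(j)}$ differentiates it with respect to $G^{(j)}$, and
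\[
 \mathrm{ev}\,G^\alpha K_0^nK_0'=\sum_{j=0}^{n-1}(c+2j)\;\mathrm{ev}\,G^\alpha K_0^{n-1}=n(c+n-1)\,\mathrm{ev}\,G^\alpha K_0^{n-1}.
\]
Any factor $G$ or $K_0$ that is left over can be moved to $\overline\cO(0,0)$, where it vanishes. Therefore
\[
 \langle v'_{\alpha n}v_{\beta k}\rangle=(-1)^{|\alpha|+n}\,\alpha!\,n!\,(c)_n\,\delta_{\alpha\beta}\delta_{nk}.
\]
The null descendants are spanned by those with $(c)_n=0$, in agreement with \cite{DDM}.

Next, the Ward identity, \eqref{eq:three} and Lemma~\ref{lem:slice} give
\begin{align*}
 \langle v'_{\alpha n}\cO_2\cO_1\rangle&=\cP_{\rm in}\,u^{h+n}(u/2)^{|\alpha|/2}\,\partial^\alpha(\sA)_nf,\\
 \langle\cO_4\cO_3v_{\alpha n}\rangle&=(-1)^{|\alpha|+n}\,\cP_{\rm out}\,w^{h+n}(w/2)^{|\alpha|/2}\,\partial^\alpha(\sB)_ng .
\end{align*}
This proves the statement about null descendants. Contracting the others gives $\cP$ times
\begin{equation}\label{eq:double}
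 \sum_{\alpha,n}\frac{\tau^{h+n+|\alpha|/2}}{2^{|\alpha|}\,\alpha!\,n!\,(c)_n}\;
 \partial^\alpha(\sA)_nf(\xi)\;\partial^\alpha(\sB)_ng(\eta).
\end{equation}
The sum over $\alpha$ is the expansion of $e^S$.
\end{proof}

\subsection{OPE branch selection and the shadow branch}
The Casimir equation characterizes the same series, and we can describe its ambiguity at every $\Delta$.

\begin{proposition}\label{prop:unique}
Let $U=\tau^h\sum_{j\ge0}\tau^{j/2}\phi_j(\xi,\eta)$ be a formal series with smooth coefficients. Then $\cP U$ solves $\Omega_{12}=c(c-2)$ if and only if the following hold.
\begin{enumerate}
\item[(i)] $U=\cU_\Delta[\phi_0]+\cU_{\widetilde\Delta}[\widetilde\phi]$ for some $\widetilde\phi$, where $\widetilde\phi=0$ unless $\widetilde\Delta-\Delta$ is a positive integer.
\item[(ii)] If $c\in-\mathbb N_0$, then $(\sA)_{1-c}(\sB)_{1-c}\phi_0=0$.
\end{enumerate}
\end{proposition}
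\begin{proof}
Write $e^{-S}U=\tau^h\sum_j\tau^{j/2}\psi_j$, so that $\psi_0=\phi_0$, and set $\psi_j=0$ for $j<0$. By \eqref{eq:normal}, the equation is equivalent to
\[
 \tfrac j2\bigl(\tfrac j2+c-1\bigr)\psi_j=(\sA+\tfrac j2-1)(\sB+\tfrac j2-1)\psi_{j-2}\qquad(j\ge1).
\]
The coefficient on the left vanishes only at $j=2-2c=\widetilde\Delta-\Delta$. At that order $\psi_j=\widetilde\phi$ is free, and it generates the shadow series. The right side must then vanish. This is automatic for odd $j$, and it is condition (ii) for even $j$.
\end{proof}
Theorem~\ref{thm:block} shows that a block never contains the shadow term. For $d=1$ and $\Delta=1$, the blocks of \cite{Shimada} are defined by a limit in $\Delta$. Since \eqref{eq:block} is regular at $c=\frac12$, that limit is indeed the sum over descendants.

\subsection{The convergence criterion}
For $R\ge1$, consider the filled ellipse with foci $0$ and $1$, and its support function:
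\[
 \cD_R=\{z\in\mathbb C:|z|+|1-z|\le R\},\qquad s_R(v)=\max_{z\in\cD_R}\re(zv).
\]
Thus $\cD_1=[0,1]$ and $s_1(v)=\max(\re v,0)$. Let $\cE_R$ be the space of finite sums of functions $Y(\xi)F(\xi^2)$, where $Y$ is a homogeneous harmonic polynomial and $F$ is an entire function with
\begin{equation}\label{eq:growth}
 |F(v)|\le C_\epsilon\exp\bigl(s_R(v)+\epsilon|v|\bigr)\qquad\text{for all }\epsilon>0,\ v\in\mathbb C .
\end{equation}
For $d=1$ the harmonic polynomials are $1$ and $\xi$.

\begin{theorem}[Convergence]\label{thm:conv}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f\in\cE_R$ and $g\in\cE_{R'}$. Then the series \eqref{eq:double}, divided by $\tau^h$, converges absolutely and locally uniformly for $|\tau|<1/(RR')$ and $(\xi,\eta)\in\mathbb C^{2d}$.
\item[(ii)] Let $c>0$ and let $h_{12}=h_{43}$ be real. Let $f$ be a smooth function whose rotations span a finite-dimensional space, and let $g=\overline f$. Suppose that for each $0<\tau<R^{-2}$ the series \eqref{eq:double}, evaluated at $\eta=\xi\in\mathbb R^d$, is locally bounded in $\xi$. Then $f\in\cE_R$.
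\end{enumerate}
In particular, a reflection-symmetric block as in (ii) converges locally uniformly on the whole shape space if and only if $f\in\cE_1$.
\end{theorem}
The condition on rotations holds for every component of a three-point function, by (A1).

To prepare the proof, let $Y$ be harmonic and homogeneous of degree $\ell$, and put
\begin{equation}\label{eq:parameters}
 \gamma=\ell+\tfrac d2,\qquad q=h+\tfrac\ell2,\qquad a=q+h_{12},\qquad b=q+h_{43}.
\end{equation}
The polynomials $e_k=Y(\xi)(\xi^2)^k/(k!(\gamma)_k)$ satisfy $\frac14\nabla^2e_k=e_{k-1}$, with $e_{-1}=0$. Hence $\sA e_k=(a+k)e_k-e_{k-1}$. If $f=Y(\xi)F(\xi^2)=\sum_kf_ke_k$, induction on $n$ gives
\begin{equation}\label{eq:fkn}
 (\sA)_nf=\sum_kf_{k,n}e_k,\qquad f_{k,n}=\sum_{i=0}^n(-1)^i\binom ni(a+k+i)_{n-i}\,f_{k+i}.
\end{equation}
We also use the Fischer product $\langle p,p'\rangle=\sum_\alpha\partial^\alpha p(0)\overline{\partial^\alpha p'(0)}/\alpha!$, for which $\nabla^2$ is adjoint to multiplication by $\xi^2$. The $e_k$ are orthogonal, with $\|e_k\|^2=4^k\|Y\|^2/(k!(\gamma)_k)$, and orthogonal harmonics give orthogonal families. Let $g=\sum_kg_k\overline{e_k}$, and define $g_{k,n}$ as in \eqref{eq:fkn} with $b$ in place of $a$. Then the collinear value of \eqref{eq:double} is
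\begin{equation}\label{eq:collinear-general}
 \cU_\Delta[fg]\big|_0=2^{-\ell}\|Y\|^2\,\tau^q\sum_{k,n}\frac{f_{k,n}\,g_{k,n}}{k!\,n!\,(\gamma)_k(c)_n}\,\tau^{k+n}.
\end{equation}
The following lemma is proved in Appendix~\ref{app:growth}.

\begin{lemma}\label{lem:growth}
Let $a\in\mathbb C$ and $R\ge1$. The series $F(v)=\sum_kf_kv^k/(k!(\gamma)_k)$ is an entire function obeying \eqref{eq:growth} if and only if, for every $r>R$, there is a constant $C_r$ with
\begin{equation}\label{eq:coefficient-bound}
 |f_{k,n}|\le C_r\,r^{k+n}\,k!\,n!\qquad(k,n\ge0).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Below, $r>R$ and $r'>R'$ are arbitrary, so polynomial factors can be absorbed by increasing them slightly.

(i) By \eqref{eq:fkn} and \eqref{eq:coefficient-bound}, we have $|(\sA)_nf(\xi)|\le C_rr^nn!\,e^{r|\xi|^2}$ on $\mathbb C^d$, where $|\xi|$ is the Hermitian norm. Apply Cauchy's estimate on the polydisc of radii $\sqrt{\alpha_j/2r}$ about $\xi$. For $\xi$ in a compact set, this gives
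\[
 |\partial^\alpha(\sA)_nf(\xi)|\le C_r\,r^nn!\,(2r)^{|\alpha|/2}\sqrt{\alpha!}\,.
\]
The same holds for $g$ with $r'$. The general term of \eqref{eq:double}, divided by $\tau^h$, is therefore bounded by a constant times $(rr'|\tau|)^{n+|\alpha|/2}\,n!/|(c)_n|$. This is summable when $rr'|\tau|<1$.

(ii) At $\eta=\xi\in\mathbb R^d$, all terms of \eqref{eq:double} are nonnegative. The terms with $n=0$ give $|\partial^\alpha f|\le C^{|\alpha|+1}\sqrt{\alpha!}$ locally uniformly, so $f$ is real-analytic. Its Taylor series at the origin is a finite sum $\sum_jY_j(\xi)F_j(\xi^2)$ with orthogonal homogeneous harmonics $Y_j$.

By orthogonality, the series at $\xi=0$ is the sum over $j$ of \eqref{eq:collinear-general} with $g_{k,n}=\overline{f_{k,n}}$. Its terms are bounded for each $\tau<R^{-2}$. Since $(\gamma)_k/k!$ and $(c)_n/n!$ grow at most polynomially, \eqref{eq:coefficient-bound} follows for each $j$. By Lemma~\ref{lem:growth}, each $F_j$ is entire and obeys \eqref{eq:growth}. By analyticity, $f=\sum_jY_jF_j$ on all of $\mathbb R^d$.
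\end{proof}

\section{Endpoint equations and the coupled temporal system}\label{sec:seeds}
\subsection{The endpoint and spin equations}
In this section the external operators are scalars, $U$ is $O(d)$-invariant, and
\[
 \delta_1=\delta_4=\tfrac d2,\qquad 0<\mu,\mu'\le1,\qquad (2m_i\partial_{t_i}-\nabla_i^2)W=0\quad(i=1,4).
\]
The dimensions $\delta_2$ and $\delta_3$ remain arbitrary. For one insertion, $K-G^2/2m=t^2(\partial_t-\nabla^2/2m)+(\delta-\frac d2)t$. By \eqref{eq:left}, \eqref{eq:K1} and their mirror images, the endpoint equations are therefore
\begin{equation}\label{eq:endpoint}
 \nabla_\xi^2U=4\mu\bigl(\theta+h_{12}+\tfrac12\xi\cdot\nabla_\xi\bigr)U,\qquad
 \nabla_\eta^2U=4\mu'\bigl(\theta+h_{43}+\tfrac12\eta\cdot\nabla_\eta\bigr)U .
\end{equation}
Let $\cL=\xi\cdot\nabla_\xi(\xi\cdot\nabla_\xi+d-2)-\xi^2\nabla_\xi^2$ be the quadratic Casimir of $\xi\wedge\nabla_\xi$. By \eqref{eq:spin-normal}, the exchange of spin $\ell$ is expressed by
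\begin{equation}\label{eq:spin}
 \cJ U=\lambda U,\qquad \cJ=e^S\cL e^{-S},\qquad \lambda=\ell(\ell+d-2).
\end{equation}
For $d=1$ we take $\ell\in\{0,1\}$. Then $\cJ=\lambda=0$ and \eqref{eq:spin} is empty. We abbreviate
\[
 \kappa=\mu\mu',\qquad \bar\kappa=(1-\mu)(1-\mu'),\qquad
 Q=\tfrac\tau4\nabla_\xi^2\nabla_\eta^2,\qquad T=\tau(\theta+h_{12})(\theta+h_{43}).
\]
On solutions of \eqref{eq:endpoint}, the operator \eqref{eq:normal} reduces to
\begin{equation}\label{eq:reduced}
 \mathcal C=p_h(\theta-\tfrac12S)-\frac{\bar\kappa}{4\kappa}Q=e^S\Bigl[p_h(\theta)-\frac{\bar\kappa}{4\kappa}Q\Bigr]e^{-S}.
\end{equation}
Each of $\theta$, $S$, $Q$ and $\cL$ commutes with the two endpoint operators. Moreover, $\cL$ commutes with $\theta$ and $Q$. Hence $\mathcal C$ and $\cJ$ preserve the solutions of \eqref{eq:endpoint}, and they commute with each other.

\subsection{Two seeds determine every spatial coefficient}
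A \emph{formal solution} will mean an $O(d)$-invariant power series in $(\xi,\eta)$ whose coefficients are smooth on $0<\tau<1$. Put $B_k=S^kU|_0$.

\begin{lemma}\label{lem:lift}
For every $d$ and $\ell$, the map $U\mapsto(B_0,B_1)$ is a bijection from the formal solutions of \eqref{eq:endpoint} and \eqref{eq:spin} onto pairs of smooth functions of $\tau$. The other $B_k$ are given by
\begin{multline}\label{eq:spin-rec}
 B_{k+2}+(2k+d-1)B_{k+1}+\bigl[k(k+d-2)-\lambda\bigr]B_k\\
 =4\kappa T\bigl[B_k+2kB_{k-1}+k(k-1)B_{k-2}\bigr].
\end{multline}
\end{lemma}
\begin{proof}
The $O(d)$-invariant polynomials in two vectors are generated by their three scalar products. These are algebraically independent for $d\ge2$, and for $d=1$ the only relation is the vanishing of the Gram determinant \cite{Weyl}. An invariant series $U$ is therefore equivalent to the array
\[
 U_{ijk}=(\tfrac14\nabla_\xi^2)^i(\tfrac14\nabla_\eta^2)^jS^kU\big|_0 .
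\]
This array is arbitrary for $d\ge2$. For $d=1$ it is subject only to $U_{i,j,k+2}=4\tau U_{i+1,j+1,k}$.

The first endpoint equation reads $U_{i+1,j,k}=\mu(\theta+h_{12}+i)U_{ijk}$, and the second is analogous. So \eqref{eq:endpoint} is equivalent to
\begin{equation}\label{eq:jets}
 U_{ijk}=\mu^i\mu'^j(\theta+h_{12})_i(\theta+h_{43})_jB_k .
\end{equation}
In particular $QS^kU|_0=4\kappa TB_k$.

The operator $\cL$ is self-adjoint for the Fischer product, so at the origin it may be moved onto the symbol of a constant-coefficient operator. For a polynomial $\psi$, this gives
\[
 \psi(S)\,\cL V\big|_0=\bigl[(S^2-Q)\psi''(S)+(d-1)S\psi'(S)\bigr]V\big|_0 .
\]
Take $\psi(S)=S^ke^S$ and $V=e^{-S}U$. This is legitimate when $U$ is polynomial in $(\xi,\eta)$. The resulting identity involves only finitely many Taylor coefficients of $U$, so it holds in general. It shows that $S^k(\cJ-\lambda)U|_0=0$ is exactly \eqref{eq:spin-rec}.

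If $U$ solves \eqref{eq:endpoint}, so does $(\cJ-\lambda)U$. By \eqref{eq:jets}, the latter vanishes if and only if \eqref{eq:spin-rec} holds for all $k$. For $d\ge2$ this leaves $B_0$ and $B_1$ free and fixes the other $B_k$.

For $d=1$, the relation on the array \eqref{eq:jets} is equivalent to $B_{k+2}=4\kappa TB_k$, which again leaves $B_0$ and $B_1$ free. In this case \eqref{eq:spin}, and hence \eqref{eq:spin-rec}, holds automatically.
\end{proof}

\subsection{Equivalence of the seed equations and the full Casimir equation}
Put $\varepsilon=\frac d2-1$, and take as seeds
\[
 B=U|_0=B_0,\qquad C=(S+\varepsilon)U|_0=B_1+\varepsilon B_0 .
\]
The numbers $d$, $\ell$ and $\Delta$ enter the seed equations only through $\sigma=\ell+\varepsilon$ and $\nu=c-1$. Define
\[
 \vartheta=\theta-1,\qquad \cA=\vartheta^2+\tfrac14(\sigma^2-\nu^2)+(\kappa-\bar\kappa)T .
\]

\begin{theorem}[Two seeds in every dimension]\label{thm:seeds}
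The following hold for every $d$, $\ell$ and $\Delta$.
\begin{enumerate}
\item[(i)] The map $U\mapsto(B,C)$ is a bijection from the formal solutions of the endpoint, spin and quartic Casimir equations onto the solutions of
\begin{equation}\label{eq:system}
 \boxed{\vartheta C=\cA B,\qquad \cA C=\bigl[\sigma^2\vartheta+4\kappa(\vartheta-\tfrac12)T\bigr]B .}
\end{equation}
\item[(ii)] The solution space has dimension four. Every formal solution converges to a function that is real-analytic in $\tau\in(0,1)$ and entire in $(\xi,\eta)$.
\item[(iii)] The collinear value $B$ determines $U$, except when
\[
 \Delta\in\{d+\ell,\ 2-\ell\}\qquad\text{and}\qquad(\mu+\mu'-1)(1+h_{12})(1+h_{43})=0 .
\]
In that case the solutions with $B=0$ are the multiples of $(B,C)=(0,\tau)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We follow the argument of \cite[Sec.~5.2]{Shimada}, with Lemma~\ref{lem:lift} in place of the one-dimensional lift. Let $U$ solve \eqref{eq:endpoint} and \eqref{eq:spin}. Then $\mathcal CU$ solves them too. So $\mathcal CU=0$ if and only if $\mathcal CU|_0=S\mathcal CU|_0=0$. From $S\theta=(\theta-\frac12)S$ we get
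\begin{equation}\label{eq:casimir-rec}
 S^k\mathcal CU\big|_0=\bigl[p_h(\theta-\tfrac k2)-\bar\kappa T\bigr]B_k
 -\bigl(\vartheta-\tfrac{\varepsilon+k}2-\tfrac14\bigr)B_{k+1}+\tfrac14B_{k+2}.
\end{equation}
The first two cases of \eqref{eq:spin-rec} are
\begin{align*}
 B_2&=(4\kappa T+\lambda)B_0-(2\varepsilon+1)B_1,\\
 B_3&=4\kappa T(B_1+2B_0)+(\lambda-2\varepsilon-1)B_1-(2\varepsilon+3)B_2 .
\end{align*}
Insert these, and use $p_h(\theta)=(\vartheta-\frac\varepsilon2)^2-\frac14\nu^2$ and $\lambda=\sigma^2-\varepsilon^2$. The result is
\begin{align*}
 \mathcal CU|_0&=(\cA-\varepsilon\vartheta)B_0-\vartheta B_1,\\
 S\mathcal CU|_0&=(\cA+\varepsilon\vartheta)B_1-\bigl[\lambda\vartheta+4\kappa(\vartheta-\tfrac12)T\bigr]B_0 .
\end{align*}
The first line equals $\cA B-\vartheta C$. The second line plus $\varepsilon$ times the first equals $\cA C-[\sigma^2\vartheta+4\kappa(\vartheta-\frac12)T]B$.

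(ii) Use the first equation of \eqref{eq:system} and its derivative to eliminate $\theta C$ and $\theta^2C$ from the second. The coefficient of $\theta^3B$ becomes
\[
 \bigl(1+(\kappa-\bar\kappa)\tau\bigr)^2-4\kappa\tau
 =\bigl[1-(\sqrt\kappa+\sqrt{\bar\kappa})^2\tau\bigr]\bigl[1-(\sqrt\kappa-\sqrt{\bar\kappa})^2\tau\bigr].
\]
It has no zero in $(0,1)$, because $\sqrt\kappa+\sqrt{\bar\kappa}\le1$ by the Cauchy--Schwarz inequality. So \eqref{eq:system} is equivalent to a nonsingular first-order system for $(B,\theta B,\theta^2B,C)$ with analytic coefficients. Convergence in $(\xi,\eta)$ is proved in Appendix~\ref{app:lift}.

(iii) If $B=0$, the first equation makes $C$ a multiple of $\tau$. The second then allows $C\ne0$ exactly when
\[
 \cA\tau=\tfrac14(\sigma^2-\nu^2)\tau+(\mu+\mu'-1)(1+h_{12})(1+h_{43})\tau^2
\]
vanishes identically. Finally, $\nu=\pm\sigma$ means $\Delta=d+\ell$ or $\Delta=2-\ell$.
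\end{proof}
Equation \eqref{eq:casimir-rec} also settles the question when the spin equation is omitted. The endpoint and quartic Casimir equations alone determine a formal solution from $(B_0,B_1)$. For $d\ge2$, however, they leave these two functions arbitrary, so the spin Casimir is needed to close the system.

For the parameters of \cite{Shimada}, whose second seed is called $Y$, we have $C=\frac14\tau Y-\frac12B$, and \eqref{eq:system} is equivalent to the coupled system found there. Part (iii) extends the collinearly invisible solution of that paper to all $d$ and $\ell$.

\subsection{Kummer products and Appell functions}
Let $P_\ell$ be the Gegenbauer polynomial for $\mathbb R^d$, normalized by $P_\ell(1)=1$, and let $Z_\ell(\xi,\eta)=|\xi|^\ell|\eta|^\ell P_\ell(\hat\xi\cdot\hat\eta)$. If $Y_1,\dots,Y_{d_\ell}$ is a real Fischer-orthonormal basis of harmonics of degree $\ell$, the addition theorem reads $Z_\ell=2^\ell(\frac d2)_\ell\,d_\ell^{-1}\sum_IY_I(\xi)Y_I(\eta)$.

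For a three-point function $f=\sum_kf_ke_k$, the endpoint equation is $f_{k+1}=\mu(a+k)f_k$. Thus $f$ is a harmonic times a Kummer function, as found for scalars in \cite{GolkarSon}. With $f_0=1$, equation \eqref{eq:fkn} gives
\begin{equation}\label{eq:kummer-fkn}
 f_{k,n}=(a)_{k+n}\,\mu^k(1-\mu)^n,\qquad
 (\sA)_nf=(a)_n(1-\mu)^n\,Y(\xi)\,\hyp11(a+n;\gamma;\mu\xi^2).
\end{equation}
The block of dimension $\Delta$ and spin $\ell$ is therefore unique up to normalization. For $c\notin-\mathbb N_0$ we define
\[
 U_{\Delta,\ell}=\cU_\Delta\Bigl[\frac{Z_\ell(\xi,\eta)}{(d/2)_\ell}\,\hyp11(a;\gamma;\mu\xi^2)\,\hyp11(b;\gamma;\mu'\eta^2)\Bigr].
\]

\begin{proposition}\label{prop:explicit}
The series $U_{\Delta,\ell}$ converges on the whole shape space and solves the endpoint, spin and Casimir equations. Its collinear value is
\begin{equation}\label{eq:appell}
 \boxed{B=\tau^q\sum_{k,n\ge0}\frac{(a)_{k+n}(b)_{k+n}}{k!\,n!\,(\gamma)_k(c)_n}(\kappa\tau)^k(\bar\kappa\tau)^n
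 =\tau^qF_4(a,b;\gamma,c;\kappa\tau,\bar\kappa\tau).}
\end{equation}
The seed $C$ is the same sum with an extra factor $\sigma+2k$. If $a,b>\ell/2$, then
\begin{multline}\label{eq:integral}
 U_{\Delta,\ell}=\frac{\Gamma(\gamma)^2\,\kappa^{-\ell/2}\,\tau^h}{\pi^d\,(\frac d2)_\ell\,\Gamma(a)\Gamma(b)}
 \int_{\mathbb R^{2d}}dx\,dy\;|x|^{2a-\ell-d}|y|^{2b-\ell-d}\,P_\ell(\hat x\cdot\hat y)\,\hyp01(;c;\bar\kappa\tau x^2y^2)\\
 \times\exp\bigl(-x^2-y^2+2\sqrt{\kappa\tau}\,x\cdot y+2\sqrt\mu\,\xi\cdot x+2\sqrt{\mu'}\,\eta\cdot y\bigr).
\end{multline}
Define $w_{kL}$ by the finite expansion $z^kP_\ell(z)=\sum_Lw_{kL}P_L(z)$, where $z=\pm1$ and $L\in\{0,1\}$ if $d=1$. Then for all $a$ and $b$, with $j=n+\frac12(k+L-\ell)$,
\begin{multline}\label{eq:kummer-sum}
 U_{\Delta,\ell}=\frac{\Gamma(\gamma)^2}{(\frac d2)_\ell}\sum_{n,k\ge0}\frac{2^k\bar\kappa^n\,\tau^{h+n+k/2}}{k!\,n!\,(c)_n}
 \sum_L\frac{w_{kL}\,\kappa^{j-n}(a)_j(b)_j}{\Gamma(L+\frac d2)^2}\\
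 \times Z_L(\xi,\eta)\,\hyp11(a+j;L+\tfrac d2;\mu\xi^2)\,\hyp11(b+j;L+\tfrac d2;\mu'\eta^2).
\end{multline}
\end{proposition}
\begin{proof}
Since $\binom{k+n}k\mu^k(1-\mu)^n\le1$, the coefficients \eqref{eq:kummer-fkn} obey \eqref{eq:coefficient-bound} with $R=1$. Convergence follows from Lemma~\ref{lem:growth} and Theorem~\ref{thm:conv}.

By \eqref{eq:kummer-fkn}, each term of $e^{-S}U_{\Delta,\ell}$ solves \eqref{eq:endpoint} and is an eigenfunction of $\cL$ with eigenvalue $\lambda$. This gives the endpoint and spin equations, and Proposition~\ref{prop:unique} gives the Casimir equation.

Formula \eqref{eq:appell} follows from \eqref{eq:collinear-general} and the addition theorem. Its term with index $k$ comes from $S^{\ell+2k}/(\ell+2k)!$. An extra factor $S+\varepsilon$ therefore multiplies it by $\sigma+2k$.

For a homogeneous harmonic $Y$ of degree $L$ and $s>0$, the Funk--Hecke formula and the Gamma integral give
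\begin{equation}\label{eq:moment}
 \int_{\mathbb R^d}dx\,|x|^{2s-d}\,Y(\hat x)\,e^{-x^2+2\zeta\cdot x}
 =\pi^{d/2}\frac{\Gamma(s+\frac L2)}{\Gamma(L+\frac d2)}\,Y(\zeta)\,\hyp11(s+\tfrac L2;L+\tfrac d2;\zeta^2).
\end{equation}
By \eqref{eq:kummer-fkn} and \eqref{eq:moment}, the $n$th term of $e^{-S}U_{\Delta,\ell}$ is the $n$th term of the $\hyp01$ series in \eqref{eq:integral}, with the coupling $2\sqrt{\kappa\tau}\,x\cdot y$ omitted from the exponent. The operator $S$ multiplies the integrand by this coupling, so $e^S$ restores it. Sums and integrals may be exchanged because $\sqrt\tau(\sqrt\kappa+\sqrt{\bar\kappa})<1$. This proves \eqref{eq:integral}.

Evaluating each term with \eqref{eq:moment} gives \eqref{eq:kummer-sum}. At fixed $c$, the Taylor coefficients of each term are polynomials in $a$ and $b$, so that formula holds for all $a$ and $b$.
\end{proof}
For equal masses, $\kappa=\bar\kappa=\frac14$. Vandermonde's identity sums the terms of \eqref{eq:appell} with fixed $k+n$, and gives
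\begin{equation}\label{eq:4F3}
 B=\tau^q\,\hyp43\!\left(\begin{matrix}a,\ b,\ q,\ q-\frac12\\ \ell+\frac d2,\ \Delta-\frac d2,\ 2q-1\end{matrix};\tau\right).
\end{equation}
Removable singularities are resolved by \eqref{eq:appell}. For $d=1$ and $a=b=q$, the cases $\ell=0$ and $\ell=1$ are the even- and odd-primary collinear blocks of \cite{Shimada}.

\section{Physical realizations and a bootstrap constraint}\label{sec:physical}
\subsection{Two-body partial waves and fermions at unitarity}
Consider two distinguishable particles of masses $\mu$ and $1-\mu$. The first is created at insertion 1 and annihilated at insertion 4, and the second runs from 2 to 3. Then $\mu'=\mu$ and all $\delta_i=d/2$. Let $k^m_t(x)=(m/2\pi t)^{d/2}e^{-mx^2/2t}$. As in \cite{ShimadaShimada}, the correlator is a double convolution. On the slice it reads
\[
 W=\int dr\,dr'\;k^\mu_{t_{43}}(x_4-r')\;k^1_1(\mu r'-\mu r)\,K_{\rm rel}(r',r)\;k^\mu_{t_{21}}(r-x_1),
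\]
where $K_{\rm rel}$ propagates the relative coordinate for unit time.

For free particles $K_{\rm rel}=k_1^{\mu(1-\mu)}(r'-r)$. Its angular dependence is the factor
\[
 e^{sz}=\Gamma(\tfrac d2)\,(s/2)^{1-d/2}\sum_\ell d_\ell\,I_{\ell+d/2-1}(s)\,P_\ell(z),\qquad
 s=\mu(1-\mu)|r||r'|,\quad z=\hat r\cdot\hat r'.
\]
An inverse-square potential, or a scale-invariant contact condition, replaces the Bessel index in the partial wave $\ell$ by some $\nu>-1$. Substitute $r=\sqrt{2u/\mu}\,x$ and $r'=\sqrt{2w/\mu}\,y$, and use $I_\nu(s)=(s/2)^\nu\hyp01(;\nu+1;s^2/4)/\Gamma(\nu+1)$. The integral becomes \eqref{eq:integral} with $\Delta=\nu+1+\frac d2$. Each partial wave is thus a single block, and it contributes
\begin{equation}\label{eq:wave}
 \cN\,\frac{d_\ell\,\mu^\ell(1-\mu)^{\Delta-d}\,\Gamma(q)^2}{\Gamma(\ell+\frac d2)\,\Gamma(\Delta-\frac d2)}\;\cP\,U_{\Delta,\ell},
 \qquad \cN=\frac{[\mu(1-\mu)]^{d/2}}{(2\pi)^d}.
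\end{equation}

For fermions at unitarity, $d=3$ and $\mu=\frac12$. Only the $s$-wave of a pair of unlike spins differs from the free theory. Its index changes from $\frac12$ to $-\frac12$, so its dimension changes from 3 to 2 \cite{WernerCastin,NishidaSon}. At all positions and ordered times we obtain
\begin{equation}\label{eq:unitary}
 \langle\psi_\uparrow\psi_\downarrow\overline\psi_\downarrow\overline\psi_\uparrow\rangle
 =k^{1/2}_{t_{41}}(x_{41})\,k^{1/2}_{t_{32}}(x_{32})+\cN\cP\Bigl[\frac4\pi U_{2,0}-U_{3,0}\Bigr].
\end{equation}
By \eqref{eq:4F3}, the two blocks have collinear values $\tau\,\hyp21(1,1;\frac32;\tau)$ and $\tau^{3/2}\hyp21(\frac32,1;2;\tau)$. Hence
\[
 \frac W{\cN\cP}\Big|_0=\Bigl(\frac\tau{1-\tau}\Bigr)^{3/2}+2\sqrt\tau-\frac4\pi\sqrt{\frac\tau{1-\tau}}\,\arccos\sqrt\tau .
\]

\subsection{Positivity constrains the three-point function}
Return to arbitrary primaries in a unitary theory, and take $\cO_4=\cO_1^\dagger$ and $\cO_3=\cO_2^\dagger$. Then $g_I=\overline{f^I}$ and $h_{43}=h_{12}$. On the reflection-symmetric configurations $\eta=\xi$, the correlator is the squared norm of a state, and the sum over intermediate states has nonnegative terms. Convergence of the OPE is discussed in \cite{GKP,Pal}. Here we take it as a hypothesis.

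\begin{corollary}\label{cor:bootstrap}
Suppose that the charged-channel expansion converges to $W$ for all $0<\tau<1$ and $\eta=\xi\in\mathbb R^d$. Let $\cO$ be an exchanged primary with $\Delta>d/2$.
\begin{enumerate}
\item[(i)] Every component of its three-point function is a finite sum of terms $Y(\xi)F(\xi^2)$, where $F$ is entire and
\[
 |F(v)|\le C_\epsilon\exp\bigl(\max(\re v,0)+\epsilon|v|\bigr)\qquad\text{for all }\epsilon>0 .
\]
\item[(ii)] Suppose that $\cO_1$ and $\cO_2$ are scalars, that $\cO_1$ has dimension $d/2$ and obeys its endpoint equation, and that $\mu>1$. If $\cO$ has spin $\ell$ and a nonzero three-point function, then $\delta_2=\Delta+\frac d2+\ell+2n$ for some $n\in\mathbb N_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each series \eqref{eq:double} is bounded by the continuous function $W/\cP$. So Theorem~\ref{thm:conv}(ii) applies with $R=1$, which proves (i).

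In (ii), the endpoint equation gives $f_k=(a)_k\mu^kf_0$ with $f_0\ne0$. By (i) and Lemma~\ref{lem:growth}, $|f_k|\le C_rr^kk!$ for every $r>1$. Since $\mu>1$, this forces $a=-n$ with $n\in\mathbb N_0$, which is the stated relation.
\end{proof}
By Theorem~\ref{thm:conv}(i), convergence of a single block imposes nothing beyond (i). Part (ii) says that an operator converting a fundamental particle into a lighter state has the dimension of a normal-ordered product with derivatives. This agrees with the non-renormalization theorems discussed in \cite{Boisvert}. Here it follows from positivity and convergence for one four-point function.

\section{Discussion and outlook}\label{sec:discussion}
Every charged block of an ordered four-point function is given by \eqref{eq:block}. For reflection-symmetric blocks, the class $\cE_1$ describes exactly which three-point functions give convergence at all ordered times. The endpoint equations select Kummer functions within this class, and they lead to two temporal seeds in every dimension.

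These special three-point functions also generate the general one. If $a\notin-\mathbb N_0$, Appendix~\ref{app:growth} shows that a function $F$ obeying \eqref{eq:growth} with $R=1$ can be written as
\[
 F(v)=\frac{\Gamma(a)}{2\pi i}\oint dz\;\widehat\rho(z)\,\hyp11(a;\gamma;zv),
\]
where $\widehat\rho$ is holomorphic off $[0,1]$ and the contour surrounds that interval. The variable $z$ plays the role of the mass $\mu$.

Two problems are not solved here. The first is the decomposition in a neutral channel, where the center of mass cannot be separated. The second is the determination of the three-point functions from crossing symmetry. The general blocks give access to crossing problems that avoid the first difficulty. If the outer operators are heavier than the middle ones, both time orderings of the middle insertions exchange charged families, and \eqref{eq:block} applies to both.

\appendix
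\section{Growth of the three-point function}\label{app:growth}
We prove Lemma~\ref{lem:growth}. Call a sequence $(\rho_k)$ \emph{$R$-admissible} if $\widehat\rho(z)=\sum_k\rho_kz^{-k-1}$ converges near infinity and extends holomorphically to $\mathbb C\setminus\cD_R$. P\'olya's theorem on the Borel transform \cite[Ch.~5]{Boas}, applied to the compact convex set $\cD_R$, states that $(\rho_k)$ is $R$-admissible if and only if $\sum_k\rho_kv^k/k!$ is an entire function obeying \eqref{eq:growth}.

\subsection{Removing the Gamma factors}
Changing finitely many terms of a sequence preserves admissibility, since $0\in\cD_R$. So does multiplication by a sequence $(\omega_k)$ whose generating function $\omega(z)=\sum_k\omega_kz^k$ is holomorphic off $[1,\infty)$. This is Hadamard's argument. For $r>R$ and large $z$,
\[
 \sum_k\omega_k\rho_kz^{-k-1}=\frac1{2\pi iz}\oint_{\partial\cD_r}\widehat\rho(x)\,\omega(x/z)\,dx ,
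\]
and the right side is holomorphic outside $\cD_r$, because $\cD_r$ is convex and contains $0$.

For $k\ge k_0$ with $k_0$ large, the ratio $\Gamma(\gamma+k)/\Gamma(a+k)$ is such a multiplier. Indeed, its generating function is a multiple of $z^{k_0}\hyp21(1,\gamma+k_0;a+k_0;z)$. The same holds for the reciprocal ratio. Now put
\[
 \rho_k=\frac{f_k}{\Gamma(a+k)},
\]
which is zero at the poles of the Gamma function. Since $F^{(k)}(0)=f_k/(\gamma)_k$, the function $F$ is entire and obeys \eqref{eq:growth} if and only if $(\rho_k)$ is $R$-admissible.

Let $\rho_{k,n}=\sum_i(-1)^i\binom ni\rho_{k+i}$. By \eqref{eq:fkn}, $f_{k,n}=\Gamma(a+k+n)\rho_{k,n}$ whenever $\re a+k+n>0$. For large $N$, the ratio $|\Gamma(a+N)|/N!$ lies between two powers of $N$. So \eqref{eq:coefficient-bound} is equivalent to
\begin{equation}\label{eq:bernstein}
 \binom{k+n}k|\rho_{k,n}|\le C_r\,r^{k+n}\qquad\text{for every }r>R .
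\end{equation}
It remains to show that \eqref{eq:bernstein} is equivalent to admissibility.

\subsection{The ellipse}
If $(\rho_k)$ is $R$-admissible, then
\[
 \rho_{k,n}=\frac1{2\pi i}\oint_{\partial\cD_r}\widehat\rho(x)\,x^k(1-x)^n\,dx .
\]
On the contour, $\binom{k+n}k|x|^k|1-x|^n\le r^{k+n}$. This gives \eqref{eq:bernstein}.

Conversely, assume \eqref{eq:bernstein}. The case $n=0$ shows that $\Phi(v)=\sum_k\rho_kv^k/k!$ is entire. Comparing derivatives at the origin gives
\[
 e^t\,\Phi(s-t)=\sum_{k,n}\rho_{k,n}\frac{s^kt^n}{k!\,n!}.
\]
By \eqref{eq:bernstein}, the right side is bounded by $C_re^{r\max(|s|,|t|)}$ for every $r>R$. Put $s=v+t$ and optimize over $t\in\mathbb C$. The exponent in the resulting bound for $\Phi(v)$ is
\[
 \inf_t\bigl[r\max(|v+t|,|t|)-\re t\bigr]
 =\inf_t\ \max_{|x|+|y|\le r}\re\bigl[xv+t(x+y-1)\bigr].
\]
The function on the right is affine in $t$ and in $(x,y)$, and $(x,y)$ ranges over a compact convex set. By the minimax theorem we may exchange $\inf$ and $\max$. The infimum over $t$ then forces $y=1-x$, so the exponent equals $s_r(v)$.

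Thus $|\Phi(v)|\le C_re^{s_r(v)}$ for every $r>R$. Since $\cD_r$ decreases to $\cD_R$, the function $\Phi$ obeys \eqref{eq:growth}. By P\'olya's theorem, $(\rho_k)$ is $R$-admissible. \qed

\section{Convergence of the lift}\label{app:lift}
We complete the proof of Theorem~\ref{thm:seeds}(ii). Put $\tau=e^y$, so that $\theta=\partial_y$, and fix $y_0<0$. The seeds solve a nonsingular analytic system, so they are holomorphic and bounded in a disc $|y-y_0|<r_0\le1$. On this disc we use Nagumo's norms
\[
 \|\psi\|_n=\sup_y\,(r_0-|y-y_0|)^n|\psi(y)| .
\]
They satisfy $\|\psi\|_{n+1}\le\|\psi\|_n$ and, by Cauchy's estimate, $\|\theta\psi\|_{n+1}\le e(n+1)\|\psi\|_n$. Below, $\Lambda$ denotes a constant that may change from line to line.

Let $\beta_k=\|B_k\|_k/k!$, with $\beta_k=0$ for $k<0$. Since $T$ has order two, \eqref{eq:spin-rec} gives
\[
 \beta_{k+2}\le\Lambda(\beta_{k+1}+\beta_k+\beta_{k-1}+\beta_{k-2}).
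\]
Hence $\|B_k\|_k\le\Lambda^{k+1}k!$. By \eqref{eq:jets}, it follows that $\|U_{ijk}\|_n\le\Lambda^{n+1}n!$, where $n=i+j+k$.

Now let $\partial^\alpha$ be a derivative in $(\xi,\eta)$. If $|\alpha|$ is odd, then $\partial^\alpha U|_0=0$. Let $|\alpha|=2n$. By invariance of $U$, we may replace the symbol of $\partial^\alpha$, a monomial in two vectors $p$ and $p'$, by its $O(d)$ average. This average is a homogeneous polynomial of degree $n$ in $(p^2,p'^2,p\cdot p')$.

For $d=1$ it is a single monomial. For $d\ge2$ it is bounded by one on the box $[\frac12,1]^2\times[0,\frac12]$, since each point of this box comes from vectors of length at most one. Expanding in Chebyshev polynomials of the box shows that the absolute values of its coefficients sum to at most $\Lambda^n$.

Therefore $\bigl|\partial^\alpha U|_0\bigr|\le\Lambda^{n+1}n!$ for $|y-y_0|\le r_0/2$. Since $\sum_{|\alpha|=2n}1/\alpha!=(2d)^{2n}/(2n)!$, the Taylor series of $U$ converges for all $(\xi,\eta)\in\mathbb C^{2d}$, locally uniformly in all variables. \qed

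\begin{thebibliography}{99}
\bibitem{Henkel} M.~Henkel, \emph{Schr\"odinger invariance and strongly anisotropic critical systems}, J. Stat. Phys. \textbf{75} (1994) 1023, arXiv:hep-th/9310081.
\bibitem{NishidaSon} Y.~Nishida and D.~T.~Son, \emph{Nonrelativistic conformal field theories}, Phys. Rev. D \textbf{76} (2007) 086004, arXiv:0706.3746.
\bibitem{DolanOsborn} F.~A.~Dolan and H.~Osborn, \emph{Conformal partial waves and the operator product expansion}, Nucl. Phys. B \textbf{678} (2004) 491.
\bibitem{GKP} W.~D.~Goldberger, Z.~U.~Khandker and S.~Prabhu, \emph{OPE convergence in non-relativistic conformal field theories}, JHEP \textbf{12} (2015) 048, arXiv:1412.8507.
\bibitem{Pal} S.~Pal, \emph{Unitarity and universality in nonrelativistic conformal field theory}, arXiv:1802.02262.
\bibitem{Boisvert} M.~Boisvert, S.~H.~Fadda, J.~Kulp and R.~M.~Yazdi, \emph{Revisiting Schr\"odinger CFTs: factorization, massless particles, and a path to the bootstrap}, arXiv:2510.26872.
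\bibitem{GolkarSon} S.~Golkar and D.~T.~Son, \emph{Operator product expansion and conservation laws in non-relativistic conformal field theories}, JHEP \textbf{12} (2014) 063, arXiv:1408.3629.
\bibitem{ShimadaShimada} Hidehiko Shimada and Hirohiko Shimada, \emph{Exact four-point function and OPE for an interacting quantum field theory with space/time anisotropic scale invariance}, arXiv:2107.07770.
\bibitem{Shimada} Hirohiko Shimada, \emph{Charged Schr\"odinger blocks in $1+1$ dimensions from the quartic Casimir and endpoint equations}, arXiv:2611.23758.
\bibitem{Feinsilver} P.~Feinsilver, J.~Kocik and R.~Schott, \emph{Representations of the Schr\"odinger algebra and Appell systems}, Fortsch. Phys. \textbf{52} (2004) 343.
\bibitem{WernerCastin} F.~Werner and Y.~Castin, \emph{Unitary gas in an isotropic harmonic trap: symmetry properties and applications}, Phys. Rev. A \textbf{74} (2006) 053604.
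\bibitem{SSI} V.~Schomerus, E.~Sobko and M.~Isachenkov, \emph{Harmony of spinning conformal blocks}, JHEP \textbf{03} (2017) 085.
\bibitem{DDM} V.~K.~Dobrev, H.-D.~Doebner and C.~Mrugalla, \emph{Lowest weight representations of the Schr\"odinger algebra and generalized heat/Schr\"odinger equations}, Rep. Math. Phys. \textbf{39} (1997) 201.
\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939, Ch.~II.
\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, 1954.
\end{thebibliography}

\end{document}
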